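\documentclass[aps,prl,twocolumn]{revtex4}

\usepackage{amsmath,amssymb}
\newcommand{\etal}{\mbox{\it et al.}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\tp}{^{\mathsf t}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent {\bf Permanent ratchet currents under time-symmetric driving:}
Benenti \etal\ \cite{comment} argued, on the basis of the symmetry
analysis of Ref.~\onlinecite{denisov}, that the coherent ratchet of
Creffield and Sols \cite{prl} carries no asymptotic current when its
driving is time-symmetric. Creffield and Sols replied \cite{reply} that
an exact quasienergy degeneracy would evade this argument, but they
exhibited only a narrow avoided crossing and a long transient. In a
supplement to their Comment, Benenti \etal\ stressed that no exact
degeneracy had been found, and maintained that varying a single
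parameter does not produce one. Here we prove that exact crossings occur
in the disputed model, and we calculate the permanent current they
carry. We then prove that time symmetry places no limit on either the
size or the efficiency of the current.

The closest later results are of a different kind. The three-level
theory of Heimsoth \etal\ \cite{heimsoth} gives an asymptotic current
only when time symmetry is broken. Santos \etal\ \cite{santos} used
quasidegeneracies to obtain large currents in a time-symmetric lattice
model, but their time average eventually vanishes. Currents induced by
interactions \cite{poletti} also decay in a many-body treatment. Kicked
systems at quantum resonance can accelerate despite time symmetry
\cite{kicked}, but this involves a continuous spectrum and unbounded
energy. The currents below never decay, the driving is continuous and
weak, and the energy stays bounded.

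We consider noninteracting particles on a ring, with
\begin{equation}
H(t)=H_0+f(t)V,\quad V=\sin x+\alpha\sin(2x+\varphi),
\end{equation}
where $H_0=p^2/2$ and $f$ has period $T$ and zero mean. The states
$\ket n=e^{inx}$, normalized with the measure $dx/2\pi$, have energies
$E_n=n^2/2$. The system starts at rest, $\psi(0)=\ket0$. We use the
continuous average advocated in Ref.~\onlinecite{comment},
\[
J=\lim_{\tau\to\infty}\frac1\tau\int_0^\tau
\bra{\psi(t)}p\ket{\psi(t)}\,dt .
\]
The two symmetries at issue are
\begin{align}
f(T/2-t)&=f(t),\label{TR}\\
f(t+T/2)&=-f(t).\label{GP}
\end{align}
The first is time reversal. For $\varphi=0$ the second combines with the
reflection $P:x\to-x$ to give a generalized parity. Each is commonly
taken to force $J=0$. The model of Refs.~\onlinecite{comment,reply},
with $\varphi=0$ and $f=K\sin t$, has both.

\medskip\noindent{\bf Theorem 1.} {\it Let $\varphi=0$ and $f=K\sin t$.
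There is an even analytic function $\alpha_*(K)$, defined for small
$|K|$, with
\[
\alpha_*(0)=\alpha_0=\Big(\frac{32+\sqrt{42289}}{262}\Big)^{1/2}
\simeq0.952,
\]
such that at $\alpha=\alpha_*(K)$, $K\ne0$, two quasienergies cross
exactly, and}
\begin{equation}
J=\frac{8\alpha_0^3}{8\alpha_0^4+9}\,K+O(K^2)\simeq0.44\,K .
\label{main}
\end{equation}

\noindent{\bf Theorem 2.} {\it Let $\alpha\cos\varphi\neq0$, and let
$\rho_n$ be any probability distribution on finitely many integers. For
every small $\delta>0$ there is a continuous driving of zero mean, with
$|f|\le C\delta$ and $T\le C\delta^{-3}$, which obeys Eq.~(\ref{TR}),
and also Eq.~(\ref{GP}) if $\varphi=0$, such that the kinetic energy is
bounded and
\begin{equation}
\sum_n(1+n^2)\,\Big|\,|\langle n\ket{\psi(t)}|^2-\rho_n\Big|\le C\delta
\label{target}
\end{equation}
during a fraction at least $1-C\delta$ of every period, for all time.
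The infinite-time average of the momentum distribution exists and obeys
the same bound, and $|J-\sum_n n\rho_n|\le C\delta$. Here $C$ depends
only on $V$ and $\rho$. Moreover, every real number is exactly the
current $J$ of a time translate of such a driving.}
\medskip

Theorem 2 is sharp in two respects. If $\alpha\cos\varphi=0$ then
$V(\pi-x)=V(x)$, and the current vanishes at all times for every $f$.
Also, $J^2$ cannot exceed the time average of $\langle p^2\rangle$, and
a distribution concentrated on a single momentum approaches this limit
as $\delta\to0$.

To obtain these results we must first show that the Floquet expansion of
$J$ is valid, since $p$ is unbounded and the quasienergies accumulate.
(Bounded energy under a particular resonant driving was proved earlier
by Wang \cite{wang}.) For states and operators put
\[
\|\chi\|_*=\|(1+p^2)\chi\|,\qquad \|X\|_*=\|(1+p^2)X\| .
\]
The operators with $\|X\|_*<\infty$ are compact and form a Banach
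algebra $\mathcal B$. Since $V$ acts boundedly on states in both norms,
the Dyson series shows that the propagator $U(t,t')$ does so too, even
for complex parameters.

Let $F=U(t_0+T,t_0)$, and suppose that $G=(1+p^2)(F-1)$ is bounded and
has a bounded inverse. Any state with $\|\chi\|_*<\infty$ can be written
as $\chi=(F-1)\xi$, with $\xi=G^{-1}(1+p^2)\chi$. Then
$F^k\chi=(F-1)F^k\xi$, so that for all integers $k$
\begin{equation}
\|F^k\chi\|_*\le\kappa\|\chi\|_*,\qquad \kappa=\|G\|\,\|G^{-1}\| .
\label{noheat}
\end{equation}
As $F-1$ is compact, $F$ has a complete set of eigenprojections
$\Pi_\lambda$. Interference between different eigenvalues averages to
zero, so if $\psi(t_0)=\chi$ the time-averaged populations are
\begin{equation}
\bar\rho_n=\sum_\lambda\frac1T\int_{t_0}^{t_0+T}
|\bra nU(t,t_0)\Pi_\lambda\ket\chi|^2\,dt .
\label{expand}
\end{equation}
Equation (\ref{noheat}) bounds $\langle p^4\rangle$ uniformly in time,
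which allows the time average to be exchanged with the sum over $n$. The
current $J[\chi]=\sum_n n\bar\rho_n$ therefore exists. It is a quadratic
form, additive over eigenspaces, and bounded by a constant times
$\kappa\|\chi\|_*^2$.

If $f$ is symmetric about $t_s$ and $\psi(t)$ is a Floquet solution,
then $\psi^*(2t_s-t)$ is a Floquet solution with the same eigenvalue and
the opposite mean current. A {\em simple} eigenvalue thus contributes
nothing to $J$. This is the argument of Ref.~\onlinecite{comment}, and
it says nothing about a double eigenvalue.

We next control the evolution in the norm $\|\cdot\|_*$. Let $2\nu$ be a
positive integer, and let $\mathcal U_\nu(a)=U(4\pi,0)$ for
$f=a\sin\nu t$. Note that $e^{-4\pi iH_0}=1$. We claim that
{\em $\mathcal U_\nu(a)-1$ is an entire function of $a$ and $\alpha$
with values in $\mathcal B$}.

Let $X^\circ$ be the part of a matrix $X$ that connects equal energies.
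Set $(\Gamma X)_{mn}=X_{mn}/(E_m-E_n)$ for unequal energies and zero
otherwise, so that $[H_0,\Gamma X]=X-X^\circ$. Define
\[
Y=1-f\,\Gamma V+Y_2,\quad
Y_2=\Gamma\big(f^2V\Gamma V-i\dot f\,\Gamma V\big).
\]
Substitution gives
$(i\partial_t-H)Ye^{-iH_0t}=\mathcal Re^{-iH_0t}$, where
\[
\mathcal R=i\dot Y_2-fVY_2-fV^\circ+f^2(V\Gamma V)^\circ .
\]
All these matrices are banded, and each $\Gamma$ supplies a factor
$O(1/|n|)$. Hence $Y_2$ and $\dot Y_2$ lie in $\mathcal B$, while
$V^\circ$ has finite rank. For $|n|>2$ the matrix $(V\Gamma V)^\circ$ is
diagonal. Its entries are $O(n^{-2})$, because the transitions
$n\to n\pm k$ have equal weights and
\[
\frac1{E_{n+k}-E_n}+\frac1{E_{n-k}-E_n}=-\frac4{4n^2-k^2}.
\]
Thus $\mathcal R\in\mathcal B$. Since $Y(0)=Y(4\pi)=1+Y_2(0)$, Duhamel's
formula yields
\[
\mathcal U_\nu-1=(1-\mathcal U_\nu)Y_2(0)
+i\!\int_0^{4\pi}\!\! U(4\pi,t)\mathcal R e^{-iH_0t}dt .
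\]
The right side is bounded in $\mathcal B$ for bounded complex $a$ and
$\alpha$. The matrix elements are entire, so the claim follows.

The Dyson series for $\mathcal U_\nu$ therefore converges in
$\mathcal B$. To first order
\begin{equation}
\mathcal U_\nu(a)=1+2\pi a\,(L_\nu-L_\nu^\dagger)+O(a^2),
\label{first}
\end{equation}
where $L_\nu$ is the part of $V$ that raises the energy by $\nu$. The
term $\sin x$ changes the energy by half an odd integer, and the other
term by an even integer. Hence $L_1=0$, and
\begin{equation}
\mathcal U_1(K)=1-4\pi iK^2h+O(K^3).
\label{second}
\end{equation}
Performing the inner time integral at second order, and writing
$\Delta=E_m-E_n$, we find
\[
h_{ln}=\sum_m\frac{V_{lm}V_{mn}}{1-\Delta^2}
\big\langle e^{i(E_l-E_n)t}\sin t\,(\Delta\sin t+i\cos t)\big\rangle ,
\]
where the brackets denote the average over $[0,4\pi]$. This vanishes
unless $E_l-E_n=0$ or $\pm2$. Apart from Hermitian conjugates, the only
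off-diagonal elements are
\[
h_{\pm2,0}=\frac18,\quad h_{1,-1}=\frac1{12},\quad
h_{2,-2}=-\frac{\alpha^2e^{2i\varphi}}{12}.
\]
The first of these was obtained in Ref.~\onlinecite{heimsoth}, and a
lattice analog of the block $n=0,\pm2$ in Ref.~\onlinecite{santos}. With
$\gamma(\Delta)=\Delta/(1-\Delta^2)$, the diagonal elements
$d_n=d_{-n}$ are given by
\begin{align*}
8d_n={}&\gamma(n+\tfrac12)-\gamma(n-\tfrac12)\\
&+\alpha^2\big[\gamma(2n+2)-\gamma(2n-2)\big].
\end{align*}
In particular
\[
d_0=\frac{1-\alpha^2}6,\quad d_1=-\frac{7+\alpha^2}{30},\quad
d_2=\frac{19+13\alpha^2}{210}.
\]
Since $\gamma'$ is positive and decreasing for $\Delta>1$,
\begin{equation}
d_2>d_3>\dots>0,\qquad n^2d_n\to(1+\alpha^2)/8 .
\label{tail}
\end{equation}

We can now prove Theorem 1. Put $\ket c=\sqrt2\cos2x$ and
$\ket s=\sqrt2\sin2x$. For $\varphi=0$ the state $\ket s$ is an
eigenvector of $h$ with eigenvalue $e_-=(38+61\alpha^2)/420$. On the
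pair $\ket0,\ket c$, $h$ acts as
\begin{equation}
\begin{pmatrix}(1-\alpha^2)/6&\sqrt2/8\\
\sqrt2/8&(38-9\alpha^2)/420\end{pmatrix}.
\label{block}
\end{equation}
The upper eigenvalue $e_+$ of this block equals $e_-$ when
\[
\frac{131\alpha^2-32}{420}\cdot\frac{\alpha^2}6=\frac1{32},
\]
whose positive root is $\alpha_0$. The crossing is transversal, because
$e_-$ increases with $\alpha^2$, while the derivative of the matrix
(\ref{block}) is negative definite. At $\alpha_0$ the upper eigenvector
is $\cos\vartheta\ket0+\sin\vartheta\ket c$, with
$\tan\vartheta=3\sqrt2/(4\alpha_0^2)$.

The full spectrum of $h$ at $\alpha_0$ consists of the double eigenvalue
$e_\pm\simeq0.222$, the lower eigenvalue
$e'=(1-2\alpha_0^2)/6\simeq-0.136$ of (\ref{block}), the values
$d_1\pm1/12\simeq-0.180$ and $-0.347$, and the $d_n$ with $n\ge3$, which
lie between $0$ and $d_2\simeq0.147$. Thus $e_\pm$ and $e'$ are
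isolated, and $e'$ is simple. By Eq.~(\ref{tail}), $(1+p^2)h$ has a
bounded inverse. Equation (\ref{second}) then shows that
Eqs.~(\ref{noheat}) and (\ref{expand}) hold for $F=\mathcal U_1(K)$,
taking $4\pi$ as the period, with $\kappa$ bounded as $K\to0$.

It is generalized parity that keeps the crossing exact at all orders,
just as in coherent destruction of tunneling \cite{cdt}. Because
$H(t+\pi)=PH(t)P$, the operator $S=PU(\pi,0)$ satisfies
\begin{equation}
U(t+\pi,0)=PU(t,0)S .
\label{half}
\end{equation}
Hence $U(2\pi,0)=S^2$ and $\mathcal U_1=S^4$. At $K=0$, $S$ equals $+1$
on $\cos nx$ and $-1$ on $\sin nx$ for even $n$, and $\pm i$ for odd
$n$. For small $K$, let $\Pi_\pm$ project on the spectrum of $S$ near
$\pm1$. These projections are analytic in $(K,\alpha)$. So is the
Hermitian operator
\[
h_K=\frac{i}{4\pi K^2}\log\mathcal U_1(K)=h+O(K),
\]
which commutes with $S$.

At $K=0$ the eigenvalue $e_\pm$ is simple and isolated for the operator
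$h_K\Pi_\pm$. It therefore continues \cite{kato} to an analytic
eigenvalue $e_\pm(K,\alpha)$, with a normalized eigenvector $\phi_\pm$
obeying
\[
S\phi_\pm=\pm e^{-i\pi K^2e_\pm}\phi_\pm .
\]
The quasienergies are $K^2e_\pm$. They are even in $K$, since
conjugation by $P$ reverses $K$. By transversality and the implicit
function theorem, $e_+(K,\alpha)=e_-(K,\alpha)$ on an even analytic
curve $\alpha_*(K)$ through $\alpha_0$.

To find the current on this curve we expand
\[
\ket0=c_+\phi_++c_-\phi_-+c'\phi'+r,
\]
where $\phi'$ continues the eigenvector of $e'$, and $r$ lies in the
remaining eigenspaces. Each of the three eigenvectors obeys
$\phi=h_K\phi/e$, and so lies within $O(K)$ of its limit in the norm
$\|\cdot\|_*$. Hence $\|r\|_*=O(K)$ and $J[r]=O(K^2)$, whatever other
degeneracies may exist. We have $J[\phi']=0$ because its eigenvalue is
simple, and $J[\phi_\pm]=0$ by Eq.~(\ref{half}).

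Only the interference of $\phi_+$ with $\phi_-$ remains. At the crossing
their matrix element is periodic in time, and equals
\[
\bra{\phi_+(t)}p\ket{\phi_-(t)}
=\sin\vartheta\bra cp\ket s+O(K),
\]
where $\bra cp\ket s=-2i$. Clearly $c_+=\cos\vartheta+O(K)$. For $c_-$
we evaluate $\bra{\phi_-}S\ket0$ in two ways, from the eigenvalue
equation and from first-order perturbation theory:
\[
-c_-=c_-+iK\frac{\alpha_0}{\sqrt2}\int_0^\pi e^{2it}\sin t\,dt+O(K^2).
\]
The integral is $-2/3$, so $c_-=i\alpha_0K/(3\sqrt2)+O(K^2)$. Therefore
\begin{align*}
J&=2\,{\rm Re}\,[-2i\sin\vartheta\,c_+^*c_-]+O(K^2)\\
&=\tfrac{\sqrt2}{3}\,\alpha_0K\sin2\vartheta+O(K^2).
\end{align*}
Inserting $\sin2\vartheta=12\sqrt2\,\alpha_0^2/(8\alpha_0^4+9)$ gives
Eq.~(\ref{main}), and proves Theorem 1.

This current is small because the initial state barely overlaps one of
the crossing states. To prove Theorem 2 we steer almost the whole state
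into a degenerate pair. The steering uses weak resonant bursts, a
standard tool of quantum control \cite{chambrion,boscain}. Approximate
steering is not enough, however, since any residual splitting would
eventually destroy the current. We must also make the degeneracy exact,
and control the error for all time.

Take $M=\lceil\delta^{-2}\rceil$. A burst $f=(a/M)\sin\nu t$ of duration
$4\pi M$ has the propagator $\exp[M\log\mathcal U_\nu(a/M)]$. Placing it
between free flights of lengths $\tau$ and $4\pi-\tau$ multiplies
$L_\nu$ by $e^{i\nu\tau}$. By Eq.~(\ref{first}) we can thus realize
\begin{equation}
\exp(zL_\nu-z^*L_\nu^\dagger),\qquad z\in\mathbb C,
\label{gates}
\end{equation}
with an error $O(1/M)$ in $\mathcal B$. Similarly, by
Eq.~(\ref{second}), a burst with $\nu=1$ and amplitude
$(\eta/4\pi M)^{1/2}$ realizes $e^{-i\eta h}$ with error $O(\delta)$.

Any fixed product of these operators is then realized, up to $O(\delta)$
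in $\mathcal B$, by a train of bursts of length $O(M)$. The train is
continuous, has zero mean, and obeys $|f|=O(\delta)$. The norm
$\|\psi\|_*$ grows by at most a fixed factor along it, since each
interval $4\pi$ contributes a factor $1+O(1/M)$. The mirror image of a
train in time is again a train. Because $H$ is real, its propagator is
the transpose (denoted by $\mathsf t$) in the position representation.

Choose $N\ge2$ so that $\rho$ is supported in $|n|\le N$, and let
$\mathcal H_N$ be the span of these momenta. We claim that {\em finite
products of the operators (\ref{gates}), with
$\nu=\frac12,\frac32,\dots,N-\frac12$ and $\nu=2$, give all of
$SU(\mathcal H_N)$}, acting as the identity outside $\mathcal H_N$.
A connected Lie group is generated by any one-parameter subgroups whose
generators generate its Lie algebra \cite{js}, so it suffices to
identify the generated algebra.

For $w\in\mathcal H_N$ orthogonal to $\ket0$, put
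$X(w)=\ket w\bra0-\ket0\bra w$. Let $\mathcal W$ be the complex space of
those $w$ for which every $X(zw)$ lies in the algebra. The frequencies
$\frac12$ and $2$ show that $\mathcal W$ contains $\sin x$ and
$\sin(2x+\varphi)$. For $n\ge1$ the operator
$\Lambda_n=L_{n+1/2}-L_{n+1/2}^\dagger$ annihilates $\ket0$. Hence
$[\Lambda_n,X(w)]=X(\Lambda_nw)$, and $\Lambda_n$ preserves $\mathcal W$
for $n<N$. It maps the doublet $\pm n$ bijectively onto the doublet
$\pm(n+1)$. In particular $\Lambda_1\sin x=-\frac12\cos2x$, which is
independent of $\sin(2x+\varphi)$ because $\cos\varphi\ne0$. Thus
$\mathcal W$ contains the doublet $\pm2$, and hence all doublets up to
$\pm N$. The $X(w)$ and their commutators span $su(\mathcal H_N)$, which
proves the claim.

We now choose the operators to be realized. Let
$u=\sum_n\sqrt{\rho_n}\ket n$, and let $R\in SO(2N+1)$ be a real matrix
in the momentum basis with $R\ket0=u$. Then $R\tp=PR^{-1}P$. The real
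and imaginary parts of $u(x)$ are even and odd, respectively. Hence $u$
lies in a plane $\mathcal E\subset\mathcal H_N$ spanned by real
normalized functions $v_1$ (even) and $v_2$ (odd). Let $\sigma_z$ and
$\sigma_x$ be the Pauli matrices in this basis. Define $q=1$ on
$\mathcal E$, $q=-2/(2N-1)$ on the rest of $\mathcal H_N$, and $q=0$
outside. For $y=(y_1,y_2)$ in a small fixed square, set
\[
Q(y)=e^{iq/4}\,e^{iy_1\sigma_z/4}\,e^{iy_2\sigma_x/4}
\in SU(\mathcal H_N).
\]
Both $i\sigma_z$ and $i\sigma_x$ are conjugate in $SU(\mathcal H_N)$ to
multiples of $L_{1/2}-L_{1/2}^\dagger$. We can therefore realize $Q(y)$
by a fixed train in which only two amplitudes vary, in proportion to
$y_1$ and $y_2$.

A further factor is needed to prevent heating. The operator $h$
preserves $\mathcal H_N$ and equals $d_n$ outside it. Following
$e^{-i\eta h}$ by a suitable element of $SU(\mathcal H_N)$, we obtain
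\[
Z=e^{i\theta}\ \text{on }\mathcal H_N,\qquad
Z\ket n=e^{-i\eta d_n}\ket n\ \text{for }|n|>N,
\]
where $\theta=-\eta\,{\rm tr}(h|_{\mathcal H_N})/(2N+1)$. This operator
is symmetric and commutes with $P$, $Q$ and $R$.

Let $A_M$ and $B_M$ be the propagators of trains realizing
\[
A=ZQR,\qquad B=ZQPRP .
\]
The first quarter of the driving period consists of the $A$ train and a
free flight. The third quarter consists of the $B$ train and a free
flight. The second and fourth quarters are the mirror images of the
first and third, which ensures Eq.~(\ref{TR}). We choose the flights to
be multiples of $4\pi$, of order $M^{3/2}$, such that the quarters have
equal length. They then have no effect on the propagators,
$T=O(\delta^{-3})$, and the trains occupy a fraction $O(\delta)$ of the
period.

With $D_M=U(3T/4,T/4)=B_MA_M\tp$, the Floquet operator based at $T/4$ is
$F_M=D_M\tp D_M$. It is exactly symmetric and continuous in $y$.
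Uniformly in $y$, and up to errors $O(\delta)$ in $\mathcal B$, $D_M$
and $F_M$ equal
\begin{equation}
D=Z^2QQ\tp,\qquad F=Z^4(QQ\tp)^2 .
\label{ideal}
\end{equation}
On $\mathcal E$ we have
\[
-i\log F=1+4\theta+y_1\sigma_z+y_2\sigma_x+O(|y|^2).
\]
The other eigenphases of $F$ are $4\theta-2/(2N-1)$ and $-4\eta d_n$.
Fix $\eta>0$, independent of $\delta$, so small that these lie in
$(-1,0)$, while the two on $\mathcal E$ lie near $1$. By
Eq.~(\ref{tail}), $(1+p^2)(F-1)$ has a bounded inverse. Consequently
Eq.~(\ref{noheat}) holds for $F_M$, with $\kappa$ independent of
$\delta$.

The spectral projection of $F_M$ on its two isolated eigenvalues is
\[
\Pi_M=(F_M-1)\oint\frac{d\zeta}{2\pi i\,(\zeta-1)}\,(\zeta-F_M)^{-1},
\]
with a fixed contour around them. It is continuous in $y$, and lies
within $O(\delta)$ in $\mathcal B$ of the projection on $\mathcal E$.
Being symmetric and Hermitian, it is real. Orthonormalizing $\Pi_Mv_1$
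and $\Pi_Mv_2$ thus gives a real basis of its range, continuous in $y$.
In this basis $-i\log F_M$ is a real symmetric matrix
$\mu_0+\mu_1\sigma_z+\mu_2\sigma_x$, with
\[
\mu_j(y)=y_j+O(|y|^2)+O(\delta),\qquad j=1,2 .
\]
On the square $|y_j|\le C_1\delta$, with $C_1$ a large constant, each
$\mu_j$ has opposite signs on the two sides $y_j=\pm C_1\delta$. By the
Poincar\'e--Miranda theorem \cite{miranda}, continuous functions with
this property have a common zero in the square. At that point the two
eigenvalues coincide exactly.

For $\varphi=0$ we can impose Eq.~(\ref{GP}) as well. Set $y_2=0$, so
that $B=PAP$, and take the $B$ train to be the $A$ train with the sign
of $f$ reversed. Then $B_M=PA_MP$ exactly, and $F_M=S_M^2$ with
$S_M=A_MPA_M\tp=Z^2Q^2P+O(\delta)$. On the range of $\Pi_M$, the
operator $S_M$ has two well-separated eigenvalues
$\pm e^{i\beta_\pm/2}$. Their phases
$\beta_\pm=1+4\theta\pm y_1+O(\delta)$ are continuous in $y_1$. By the
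intermediate value theorem $\beta_+=\beta_-$ for some $y_1=O(\delta)$,
and $F_M$ is again exactly degenerate.

In either case $F_M\Pi_M=\lambda\Pi_M$ for some $y=O(\delta)$. The state
at time $T/4$ is $\chi=A_M\ket0$, which equals $u$ up to a phase and an
error $O(\delta)$ in $\|\cdot\|_*$. Hence $r=(1-\Pi_M)\chi$ obeys
$\|r\|_*=O(\delta)$, and Eq.~(\ref{noheat}) gives
\[
F_M^k\chi=\lambda^k\Pi_M\chi+F_M^kr,\qquad
\sup_k\|F_M^kr\|_*=O(\delta).
\]
The error therefore does not accumulate. At every time $T/4+kT$ the
state equals $u$ up to a phase and $O(\delta)$. By Eq.~(\ref{ideal}) the
same is true at $3T/4+kT$. Each free flight ends or begins at one of
these instants and conserves the momentum distribution, so
Eq.~(\ref{target}) holds throughout all of them. During the trains
$\|\psi\|_*$ is bounded independently of $\delta$, and so they change
the time averages by only $O(\delta)$.

It remains to show that every current is attained exactly. Translating
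the driving is equivalent to launching $\ket0$ at a time $t_0$. The
resulting current $J[U(T/4,t_0)\ket0]$ is continuous in $t_0$. For
$t_0=T/4$ we have $\psi(T/4+t)=\psi^*(T/4-t)$, so the averages over the
future and the past are opposite. Equation (\ref{expand}) holds for both
averages, and so the current is zero. As $t_0$ runs from $0$ to $T/4$,
the current therefore takes every value between its initial value and
zero. The initial value can be made arbitrarily large, with either sign,
by the choice of $\rho$. This completes the proof of Theorem 2.

These currents require tuning, and this is unavoidable: by
Eq.~(\ref{expand}), $J$ vanishes when all the eigenvalues are simple. In
Theorem 1 a small detuning from $\alpha_*(K)$ makes the pair dephase
over a time of order $(K^2|\alpha-\alpha_*|)^{-1}$. We have not treated
interactions, nor decided whether the narrow gap reported in
Ref.~\onlinecite{reply} at $K=2.4$ is a true crossing.

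In summary, time symmetry does not forbid an asymptotic current in the
coherent ratchet. For sinusoidal driving, tuning the single parameter
$\alpha$ produces an exact crossing and a permanent current linear in
$K$. For shaped driving of arbitrarily small amplitude, the ratchet can
turn a state at rest into a permanent flow of any chosen velocity, and
can approach any momentum distribution of finite support. Within this
family of potentials, the only obstruction is a mirror symmetry of $V$.

\end{document}
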